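# Constrained migrations on the lattice: critical dimensions and scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Normand's two population models with constrained migrations when the islands are the sites of $\mathbb Z^d$. Individuals reproduce critically, and move to a neighbouring island only when they lack resources. Migrants then compete, and the branching property is lost. For both models and in every dimension, we find up to constant factors the probability that the population reaches a given distance. When resources do not regrow, the critical dimension is four: $N$ individuals spread to distance $N^{2/d}$ if $d\le3$, $N^{1/2}(\log N)^{1/4}$ if $d=4$, and $N^{1/2}$ if $d\ge5$. When resources regrow, the critical dimension is two, and the distances are $N$, $(N\log N)^{1/2}$ and $N^{1/2}$. For the second model we also obtain scaling limits: a stochastic Hele-Shaw flow if $d=1$, and super-Brownian motion with an explicit diffusivity if $d\ge2$. For $d\ge3$, this last result assumes that the number of resources tends to infinity, or that individuals have at most two children.

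## 1 Introduction

This work grows out of Normand's paper [16], which asks how a population spreads when its members move out of necessity. Each island holds $r$ resources, the genealogy is a critical Galton–Watson forest, and an individual who cannot be fed must leave. In the first model the resources are fossil, so that an island feeds $r$ individuals in all. In the second they regrow, so that it feeds $r$ individuals at a time.

As in the works of Bertoin [3] and Hutzenthaler [8] on random migrations, every migrant in [16] lands on a virgin island. This assumption makes the occupied islands a Galton–Watson tree, on which the results of [16] rest. It also removes space from the problem. One cannot ask how far the population goes, or what happens when the next island is already taken.

We drop this assumption. Our islands are the sites of $\mathbb Z^d$, and a migrant performs a simple random walk until it finds an island able to feed it. There is no other motion, so the population moves only because its members hinder each other.

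Our first goal is the radius of the colonised territory. Starting from $N$ individuals at the origin, we prove that it has the following order.

| Resources | $d=1$ | $d=2$ | $d=3$ | $d=4$ | $d\ge5$ |
|---|---|---|---|---|---|
| fossil | $N^2$ | $N$ | $N^{2/3}$ | $N^{1/2}(\log N)^{1/4}$ | $N^{1/2}$ |
| regrowing | $N$ | $(N\log N)^{1/2}$ | $N^{1/2}$ | $N^{1/2}$ | $N^{1/2}$ |

More precisely, Theorems 4.1 and 5.1 give the probability of reaching distance $R$ up to constant factors, uniformly in $N$ and $R$. They hold for every $r$ and every critical reproduction law with finite, positive variance $\sigma^2$. For one ancestor, this probability has order $h(R)/R^2$, whereas it has order $R^{-2}$ for a branching random walk without interaction [12]. In the first model, $h(R)$ is the order of the $\ell^2$ norm of the Green function at scale $R$. In the second, it is the order of its maximum.

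Our second goal is to describe the whole evolution when resources regrow. In [16], $r$ is proportional to $N$. We consider $r=o(N)$, where the population needs a growing number of islands. In the plane, it converges to super-Brownian motion, with a diffusivity that grows like $\log(N/r)$. For $d\ge3$ the same limit holds with $\sigma^2g(0)/(2r)$ steps per individual and unit of time, where $g$ is the Green function, provided that $r\to\infty$ or that individuals have at most two children (Theorem 5.2). On the line, the capacity constraint survives in the limit, which is the unique solution of a stochastic Hele-Shaw equation (Theorem 5.3). Two questions are not settled here: the scaling limit of the first model, and that of the second when $d\ge3$, $r$ is bounded and more than two children are possible.

The walk of our migrants is that of internal DLA [7, 13]. The closest lattice model that we know is the branching internal DLA of Asselah, Silvestri and Taggi [2]. There, particles branch inside the cluster and stop for ever on fresh sites, whereas in our first model they branch only on islands that still have resources. Super-Brownian limits with a logarithmic correction in the plane are known for the voter model [5], where duality is available. That division and death alone can make cells diffuse was predicted in a continuum description of tissues by Ranft et al. [18].

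Several of our tools are borrowed. The energy that we use is a discrete version of the $H^{-1}$ norm, which is classical for porous medium equations, and the colouring of Section 3 is a coupling with second-class particles. Our iteration over strips is in the spirit of Krylov's proof of the compact support property [10]. In dimension four, we combine size-biasing [15] with the capacity of the range of a random walk [1], and we count visits in depth-first order as Zhu does for branching random walk [20]. On the line, uniqueness uses distribution functions, following Dawson and Li [6] and Xiong [19].

Section 2 defines the models and collects estimates. Section 3 reduces the study of the radius to two inequalities. Sections 4 and 5 treat the first and the second model.

## 2 Definitions and techniques

### 2.1 The two models

Let $\rho$ be a law on $\mathbb Z_+$ with mean $1$ and variance $0<\sigma^2<\infty$, and let $\xi$ have law $\rho$. Thus $\mathbb E\,\xi(\xi-1)=\sigma^2$ and $\mathbb E(\xi-1)_+=\rho(0)>0$. Fix an integer $r\ge1$. The constants $c,C$ depend on $d$, $\rho$ and, up to the end of Section 5.1, on $r$.

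A configuration is a finite family of individuals placed on $\mathbb Z^d$. We write $\zeta(x)$ for the number of individuals at $x$, $|\zeta|$ for their total number, and $\langle\zeta,\varphi\rangle=\sum_x\zeta(x)\varphi(x)$. There are two kinds of moves.

- In a **reproduction** at $x$, an individual at $x$ is replaced by an independent number $\xi$ of children at $x$.
- In a **step** from $x$, an individual at $x$ goes to a uniformly chosen neighbour.

We let $u(x)$ be the number of steps made from $x$, $u(S)=\sum_{x\in S}u(x)$ and $|u|=u(\mathbb Z^d)$.

In the **first model**, an individual at $x$ reproduces if fewer than $r$ reproductions have occurred at $x$, and steps otherwise. Moves are made one at a time until nobody is left.

In the **second model**, a configuration is stable if $\zeta\le r$. In a stable configuration, each individual reproduces at rate $1$. An unstable configuration is stabilised instantaneously, by steps from islands that carry more than $r$ individuals. We denote by $\eta_t$ the stable configuration at time $t$.

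For $B\subset\mathbb Z^d$, the process **killed outside $B$** is obtained by removing the individuals who step out of $B$. We let $Y_B$ be the number of removed individuals and $\nu_B$ the number of reproductions.

All these processes end almost surely, since a critical Galton–Watson tree is finite and a random walk leaves any finite set. The order of the moves is irrelevant, in the following sense. Attach to each island the list of directions to be used by the successive steps from it and, in the first model, its $r$ offspring numbers. Then all complete admissible sequences of moves use the same instructions. This is the abelian property [4, 7]. It applies to the whole of the first model and to each stabilisation in the second, with or without killing.

Under $\mathbb P_N$, we start from $N$ individuals at the origin. The **radius** $\mathcal R$ is the largest value of $\|x\|_\infty$ over the visited islands. With $B_R=\{x:\|x\|_\infty<R\}$, we have $\mathbb P_N(\mathcal R\ge R)=\mathbb P_N(Y_{B_R}\ge1)$.

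The size of a Galton–Watson tree with law $\rho$ is at least $n$ with probability at most $C/\sqrt n$. Hence, if $\nu$ counts the reproductions among $y$ individuals and their descendants,
$$\mathbb E[\nu\wedge n]\le Cy\sqrt n,\qquad \mathbb P(\nu\ge n)\le Cy/\sqrt n.\tag{2.1}$$

### 2.2 Drifts

Let $\Delta\varphi(x)=\frac1{2d}\sum_{|e|=1}(\varphi(x+e)-\varphi(x))$. The **drift** of a quantity in a move is the mean of its increment, given the past and the individual who moves. In these computations, a removed individual remains counted at the place where it was removed.

The sum $\langle\zeta,\varphi\rangle$ has drift $0$ in a reproduction and $\Delta\varphi(x)$ in a step from $x$. Let $G_B$ be the Green function of simple random walk killed outside $B$. For the process killed outside $B$ and $x\in B$, it follows that
$$u(x)+\langle\zeta,G_B(\cdot,x)\rangle\quad\text{is a nonnegative martingale.}\tag{2.2}$$

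For a symmetric kernel $K$, the **energy** of individuals located at $z_1,z_2,\dots$ is $\sum_{i\ne j}K(z_i,z_j)$. Its drifts in a reproduction at $x$, and in a step of individual $i$ from $x$, are respectively
$$\sigma^2K(x,x)\qquad\text{and}\qquad2\sum_{j\ne i}\Delta K(\cdot,z_j)(x).\tag{2.3}$$
We always apply these formulas to finitely many moves, where every term is integrable, and then let the number of moves tend to infinity.

### 2.3 Random walk estimates

For $R\ge1$, define
$$h_1(R)=\begin{cases}R^{2-d/2}&d\le3,\\ \sqrt{\log(1+R)}&d=4,\\ 1&d\ge5,\end{cases}\qquad h_2(R)=\begin{cases}R&d=1,\\ \log(1+R)&d=2,\\ 1&d\ge3.\end{cases}$$

We use the following classical facts [14, Chapters 4 and 6]. For $d\ge3$, the Green function $g$ of $\mathbb Z^d$ satisfies $g(x)\le C(1+|x|)^{2-d}$. For $d=2$, the potential kernel $\mathfrak a$ satisfies $\mathfrak a(0)=0$, $\Delta\mathfrak a=\delta_0$ and $\mathfrak a(x)=\frac2\pi\log(1+|x|)+O(1)$. The increments of $g$ and $\mathfrak a$ between $x$ and a neighbour are $O((1+|x|)^{1-d})$. If $G=G_{B_{2R}}$ and $x,z\in B_R$, then
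$$\sum_{x'}G(0,x')\le CR^2,\qquad G(x,x)\ge c\,h_2(R),\qquad G(x,z)\ge cR^{2-d},\tag{2.4}$$
and $G(x,z)\ge c\,g(x-z)$ when $d\ge3$.

In dimension four, the capacity $\operatorname{Cap}(A)$ is the supremum of $|\mu|^2/\langle\mu,g*\mu\rangle$ over measures $\mu$ on $A$. It is subadditive, and the range of an $n$-step walk has mean capacity asymptotic to $\frac{\pi^2}8n/\log n$ (see [1]). The exit time of $B_{2R}$ exceeds $kR^2$ with probability at most $Ce^{-ck}$. Cutting the walk into pieces of length $R^2$ therefore gives
$$\mathbb E\operatorname{Cap}(\text{range of the walk until it leaves }B_{2R})\le CR^2/\log(1+R).\tag{2.5}$$

Finally, let $H_a=\{x:x_1<a\}$, where $x_1$ is the first coordinate.

**Lemma 2.1.** *Let $b=a+\ell$ with $\ell\ge1$, $S=H_b\setminus H_a$ and $G=G_{H_b}$. Then*
$$\sup_{x\in S}G(x,x)\le Ch_2(\ell),\qquad\sup_z\sum_{x\in S}G(z,x)^2\le Ch_1(\ell)^2.$$

*Proof.* Let $p_n$ be the kernel of the killed walk. From a point of $S$, the walk survives $n$ steps with probability at most $C\ell/\sqrt n$. Cut the path into three equal parts, and use this bound at both ends and the local limit theorem in the middle. For $z,x\in S$ we get
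$$p_n(z,x)\le q_n:=C(n+1)^{-d/2}\min\big(1,\ell^2/(n+1)\big).$$
Summing over $n$ gives the first bound. The mean time spent in $S$ is at most $C\ell^2$, so for $z\in S$,
$$\sum_{x\in S}G(z,x)^2\le2\sum_nq_n\sum_{k\le n}\sum_{x\in S}p_k(z,x)\le C\sum_{n\ge1}n^{-d/2}\min(n,\ell^4/n)\le Ch_1(\ell)^2.$$
For $z\in H_a$, apply the Markov property at the entrance in $S$, and Jensen's inequality. ∎

## 3 Killed processes

This section applies to both models.

### 3.1 Two colours

Let $0\in B\subset B'$. In the process killed outside $B'$, paint the initial individuals white. A white individual turns red when it steps out of $B$, and we call this an **arrival**. Children take the colour of their parent.

We use our freedom in the order of the moves to give priority to the whites. In the first model, no red moves until no white is left. In the second, each stabilisation has two stages. First, whites step from the islands that carry more than $r$ whites. When no such island remains, reds step from the islands that carry more than $r$ individuals in all.

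The whites never feel the reds. They perform the process killed outside $B$, and there are $Y_B$ arrivals. Conditionally on the whole white history, the reds still use independent offspring numbers and uniform directions, so (2.1) and Section 2.2 apply to them.

As a first consequence, if $\nu'$ is the number of reproductions in $B_R$ for the process killed outside $B_{2R}$, then
$$\mathbb E_N\nu_{B_R}\le\mathbb E_N\nu'.\tag{3.1}$$

### 3.2 A criterion

Let $h$ be $h_1$ or $h_2$, and $f(R)=R^2/h(R)$. Write $Y(a)=Y_{H_a}$. For integers $a,\ell\ge1$, set $b=a+\ell$ and $S=H_b\setminus H_a$, and use the colouring with $B=H_a$ and $B'=H_b$. Denote by $\mathbf P$ and $\mathbf E$ the conditioning on the white history, and let $y=Y(a)$. Consider two conditions.

**(A)** If $y\ge1$ and $n\ge y^2$, and the process is stopped just after the $n$-th red reproduction, then $\mathbf E\,u(S)\le Ch(\ell)\,y\sqrt n$.

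**(B)** For all $N,R\ge1$, we have $\mathbb E_N\nu_{B_R}\le CNf(R)$.

**Proposition 3.1.** *If (A) and (B) hold, then for all integers $N,R\ge1$,*
$$\frac N{N+Cf(R)}\le\mathbb P_N(\mathcal R\ge R)\le\frac{CN}{f(R)}.\tag{3.2}$$

*Proof.* **1. Lower bound.** Kill the process outside $B_R$. The number of individuals, removed ones included, is a martingale whose increment has variance $\sigma^2$ at each reproduction. By (B) it is bounded in $L^2$. Hence $Y_{B_R}$ has mean $N$ and variance at most $CNf(R)$, and the Cauchy–Schwarz inequality gives the lower bound.

**2. Crossing one strip.** The function $\varphi(x)=(x_1-a)_+^2$ vanishes at the arrivals, equals $\ell^2$ at the removals, and satisfies $\Delta\varphi\le\mathbf 1_S$ on $H_b$. So the number $Y'$ of reds removed before the stopping time in (A) satisfies $\ell^2\,\mathbf EY'\le\mathbf E\,u(S)$. If there are fewer than $n$ red reproductions, then $Y(b)=Y'$. By (2.1) and (A), for $t>0$,
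$$\mathbf P(Y(b)\ge t)\le\frac{Cy}{\sqrt n}+\frac{Cy\sqrt n}{tf(\ell)}.$$
If $1\le y^2\le tf(\ell)$, we choose $n=\lceil tf(\ell)\rceil$ and obtain
$$\mathbf P(Y(b)\ge t)\le Cy/\sqrt{tf(\ell)}.$$
This bound is trivial for the other values of $y$. Integrating it gives $\mathbf E[1\wedge Y(b)/t]\le1\wedge Cy/\sqrt{tf(\ell)}$. Thus $\Pi(a,t):=\mathbb E_N[1\wedge Y(a)/t]$ satisfies
$$\Pi(a+\ell,t)\le\Pi\big(a,c\sqrt{tf(\ell)}\big).\tag{3.3}$$

**3. Iteration.** Let $2^J\le R<2^{J+1}$. Put $a_0=1$ and $a_j=a_{j-1}+2^{J-j}$, so that $a_J=2^J$. Put $t_J=1$ and $t_{j-1}=c\sqrt{t_jf(2^{J-j})}$. Since $h$ is nondecreasing, $f(2^{J-j})\ge4^{-j}f(2^J)$, and therefore
$$\log t_0=\sum_{j=1}^J2^{-j}\big(2\log c+\log f(2^{J-j})\big)\ge(1-2^{-J})\log f(2^J)-C.$$
As $2^{-J}\log f(2^J)$ is bounded, $t_0\ge cf(R)$. By (3.3) and $\mathbb E_NY(1)\le N$,
$$\mathbb P_N(Y(2^J)\ge1)=\Pi(a_J,1)\le\Pi(1,t_0)\le CN/f(R).$$
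The left side is the probability that some individual reaches first coordinate $2^J$. A union bound over the $2d$ directions concludes. ∎

## 4 First model: fossil resources

### 4.1 Heuristics and result

The descendants of $N$ individuals consume about $N^2$ resources, so the radius is at least of order $N^{2/d}$. Diffusion suggests the order $N^{1/2}$, and the two agree for $d=4$. In that dimension, suppose that a fraction $p$ of the steps lead to a reproduction. A visited island should then be visited about $p\log R$ times, and this number is also of order $1/p$. This suggests $p\approx(\log R)^{-1/2}$.

**Theorem 4.1.** *In the first model, (3.2) holds with $f(R)=R^2/h_1(R)$. In particular, as $R\to\infty$,*
$$\mathbb P_1(\mathcal R\ge R)\asymp\begin{cases}R^{-d/2}&d\le3,\\ R^{-2}\sqrt{\log R}&d=4,\\ R^{-2}&d\ge5.\end{cases}$$

The number of visited islands is of order $N^2$. The territory therefore fills a positive fraction of the box of radius $\mathcal R$ when $d\le3$, and a fraction of order $1/\log N$ when $d=4$.

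### 4.2 Proof of (A)

When the reds start to move, there are $y$ of them, and no resource of $S$ has been used. Let $G=G_{H_b}$, $\varphi(z)=\sum_{x\in S}G(z,x)^2$ and $\Gamma^2=\sup\varphi$. By Lemma 2.1, $\Gamma\le Ch_1(\ell)$. Note also that $G(x,x)\le\Gamma$ for $x\in S$.

Fix $x\in S$ and consider the martingale (2.2) for the reds. Its increment has variance $\sigma^2G(z,x)^2$ in a reproduction at $z$. In a step from $z$, since $\Delta G(\cdot,x)=-\delta_x$ on $H_b$, the variance is
$$\Delta\big(G(\cdot,x)^2\big)(z)+(2G(x,x)-1)\mathbf 1_{z=x}.$$
Stop after finitely many moves, with $\nu\le n$ red reproductions. The martingale dominates $u(x)$, so summing its second moment over $x\in S$ gives
$$\mathbf E\sum_{x\in S}u(x)^2\le\Gamma^2y^2+\sigma^2\Gamma^2\,\mathbf E\nu+\mathbf E\sum_{\text{steps}}\Delta\varphi(z)+2\Gamma\,\mathbf E\,u(S).$$
The third term is the mean increment of $\langle\zeta,\varphi\rangle$, so it is at most $\Gamma^2y$.

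A step can be made from $x\in S$ only after a red reproduction at $x$. Hence $u$ is nonzero on at most $\nu$ islands of $S$. Put $v=y\sqrt n$, so that $y^2\le v$ and, by (2.1), $\mathbf E\nu\le Cv$. The Cauchy–Schwarz inequality gives
$$(\mathbf E\,u(S))^2\le\mathbf E\nu\cdot\mathbf E\sum_{x\in S}u(x)^2\le Cv\big(\Gamma^2v+\Gamma\,\mathbf E\,u(S)\big).$$
Thus $\mathbf E\,u(S)\le C\Gamma v$, which is (A). ∎

### 4.3 Proof of (B)

Kill the process outside $B_{2R}$, and let $G=G_{B_{2R}}$. By (3.1), it is enough to bound $\mathbb E_N\nu'$. We use the depth-first order: the individuals form a pile, the top one moves, and children are put on top, with the eldest highest.

For a reproduction $w$, let $z_w$ be its place and $\zeta^w$ the configuration just before it. Apply optional stopping to (2.2) just before each of the at most $r$ reproductions at $x$. Summing over $x$ and using (2.4), we obtain
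$$\mathbb E_N\sum_w\langle\zeta^w,G(\cdot,z_w)\rangle\le rN\sum_xG(0,x)\le CNR^2.\tag{4.1}$$

Define a law $\mathbb P^*$ as follows. Mark one of the $N$ initial individuals uniformly. When the marked individual reproduces, it has $k$ children with probability $k\rho(k)$, and the mark passes to one of them uniformly. Everything else is unchanged. Let $z_j$ and $\zeta^j$ be the place of the $j$-th marked reproduction and the configuration just before it. Having $k$ children and marking a given one has probability $\rho(k)$. Hence, for $F\ge0$,
$$\mathbb E_N\sum_wF(z_w,\zeta^w)=N\,\mathbb E^*\sum_jF(z_j,\zeta^j).\tag{4.2}$$
Under $\mathbb P^*$, the mark follows a simple random walk until it leaves $B_{2R}$.

Let $\beta_j=1$ if the child marked in the $j$-th marked reproduction is not the youngest, and $\beta_j=0$ otherwise. Given the past, $\beta_j=1$ has probability $\sum_k(k-1)_+\rho(k)=\rho(0)$. By (4.2), the measure $\mu=\sum_j\beta_j\mathbf 1_{z_j\in B_R}\,\delta_{z_j}$ satisfies
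$$N\,\mathbb E^*|\mu|=\rho(0)\,\mathbb E_N\nu'.$$

If $i<j$ and $\beta_i=1$, then a younger sibling is still waiting at $z_i$ when the $j$-th marked reproduction occurs. Therefore
$$\langle\zeta^j,G(\cdot,z_j)\rangle\ge G(z_j,z_j)+\sum_{i<j}\beta_iG(z_i,z_j).$$
Set $Q=\sum_{x,z}\mu(x)\mu(z)G(x,z)$. Summing over $j$ and using (4.1) and (4.2) gives $\mathbb E^*Q\le CR^2$. We now distinguish three cases.

- If $d\ge5$, we use $|\mu|\le Q$ and get $\mathbb E^*|\mu|\le CR^2$.
- If $d\le3$, then $|\mu|^2\le CR^{d-2}Q$ by (2.4), so $\mathbb E^*|\mu|\le CR^{d/2}$.
- If $d=4$, then $|\mu|^2\le CQ\operatorname{Cap}(A)$, where $A$ is the range of the mark. By the Cauchy–Schwarz inequality and (2.5), $\mathbb E^*|\mu|\le CR^2/\sqrt{\log(1+R)}$.

This proves (B), and Theorem 4.1 follows from Proposition 3.1. ∎

## 5 Second model: regrowing resources

### 5.1 Energy and radius

Take the Green function as the kernel of the energy. By (2.3), a reproduction creates energy $\sigma^2g(0)$ on average. A migrant steps only from a full island, so each step destroys energy $2r$, if we ignore its waiting siblings. If little energy is stored, there should thus be $\sigma^2g(0)/(2r)$ steps per reproduction. All the results of this section come from this balance.

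**Theorem 5.1.** *In the second model, (3.2) holds with $f(R)=R^2/h_2(R)$. In particular, $\mathbb P_1(\mathcal R\ge R)$ has order $R^{-1}$ if $d=1$, $R^{-2}\log R$ if $d=2$, and $R^{-2}$ if $d\ge3$.*

We first write an exact form of the balance. For a symmetric kernel $K$, let $V_\eta(x)=\sum_{x'}K(x,x')\eta(x')$. Consider a reproduction at $z$ with $\xi$ children, and let $\eta^1$ be the configuration without the parent. Release the children one at a time. Child $i$ walks from $z$ to the first island $Z_i$ that is not full in $\eta^i$, and $\eta^{i+1}=\eta^i+\delta_{Z_i}$. Each $\eta^i$ is stable, and $Z_1=z$ because the parent has freed a place.

The energy changes by $-2V_{\eta^1}(z)+2\sum_iV_{\eta^i}(Z_i)$, which we rewrite as
$$2(\xi-1)V_{\eta^1}(z)+2\sum_{l<i\le\xi}K(z,Z_l)+2\sum_{i\le\xi}\big(V_{\eta^i}(Z_i)-V_{\eta^i}(z)\big).\tag{5.1}$$

*Proof of Theorem 5.1.* **Condition (A).** Let $G=G_{H_b}$ and $\kappa=\max_{x\in S}G(x,x)$, so that $\kappa\le Ch_2(\ell)$ by Lemma 2.1. Consider the energy of the reds for $K=G\wedge\kappa$. Every $K(\cdot,z)$ is superharmonic on $H_b$. For $x\in S$ we have $K(\cdot,x)=G(\cdot,x)$, whose Laplacian at $x$ is $-1$.

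There are no whites in $S$, so a red who steps from $S$ leaves at least $r$ reds behind. By (2.3), such a step has drift at most $-2r$. The other red steps have nonpositive drift, and a red reproduction has drift at most $\sigma^2\kappa$.

An arrival increases the energy by at most $2\kappa$ times the number of reds present. By optional stopping, this number has conditional mean at most $j-1$ at the $j$-th arrival. The energy is nonnegative and starts at $0$, so (2.1) gives
$$2r\,\mathbf E\,u(S)\le C\kappa y\sqrt n+\kappa y^2\le Ch_2(\ell)\,y\sqrt n.$$

**Condition (B).** Kill the process outside $B_{2R}$ and take $K=G=G_{B_{2R}}$. The stable configurations form a finite Markov chain, which is absorbed at the empty configuration. We may therefore sum (5.1) over all reproductions and take expectations.

The first term is centred. The second is at least $2(\xi-1)_+G(z,z)$, since $Z_1=z$. The third has drift $-2r$ per step, because $\Delta V_{\eta^i}=-\eta^i=-r$ on full islands. The energy starts nonnegative and ends at $0$. By (2.2) and (2.4),
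$$\rho(0)\,\mathbb E_N\sum_{\text{reproductions}}G(z,z)\le r\,\mathbb E_N|u|\le CNR^2.$$
The left side is at least $c\,h_2(R)\,\mathbb E_N\nu'$, and (3.1) gives (B). ∎

### 5.2 Rescaling and results

From now on $r=r_N$ may depend on $N$, and we assume that $m:=N/r\to\infty$. Set
$$\gamma=\begin{cases}m&d=1,\\ \frac1\pi\log m&d=2,\\ g(0)&d\ge3,\end{cases}\qquad L=\sqrt{\gamma m},$$
so that $rL^2=\gamma N$. We start from a deterministic stable configuration, depending on $N$, and define
$$X^N_t=\frac1N\sum_x\eta_{Nt}(x)\,\delta_{x/L}.$$
We assume that $X^N_0$ converges weakly to a finite measure $X_0$. Convergence of $X^N$ is meant in law, in the Skorokhod space of paths with values in the finite measures. We write $\nabla^2$ for the Laplacian of $\mathbb R^d$.

**Theorem 5.2.** *Let $d\ge2$. If $d\ge3$, assume that $r_N\to\infty$ or that $\rho(\{0,1,2\})=1$. Then $X^N$ converges to the super-Brownian motion $X$ for which, for all $\varphi\in C_c^\infty$,*
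$$X_t(\varphi)-X_0(\varphi)-\frac{\sigma^2}{4d}\int_0^tX_s(\nabla^2\varphi)\,ds$$
*is a continuous martingale with bracket $\sigma^2\int_0^tX_s(\varphi^2)\,ds$.*

On the line, $L=N/r$ and the rescaled density is bounded by $1$. The limit solves, formally,
$$\partial_tX=\tfrac12\partial_x^2p+\sigma\sqrt X\,\dot W,\qquad0\le X\le1,\qquad p\ge0,\qquad p\,(1-X)=0.$$
Here is the precise meaning. A **stochastic Hele-Shaw flow** is a pair $(X,U)$, where $U$ is a random measure on $\mathbb R_+\times\mathbb R$ which plays the role of the pressure $p$. Both $X_t$ and $U_t=U([0,t]\times\cdot)$ are continuous adapted processes with values in the finite measures, $U_0=0$, and the following hold.

- (i) Each $X_t$ has a density bounded by $1$.
- (ii) For $\varphi\in C_c^\infty$, the process $X_t(\varphi)-X_0(\varphi)-\frac12U_t(\varphi'')$ is a continuous martingale with bracket $\sigma^2\int_0^tX_s(\varphi^2)\,ds$.
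- (iii) For every $T$, in probability as $\varepsilon\to0$,
$$\int_{[0,T]\times\mathbb R}\Big(1-\frac{X_t([x-\varepsilon,x+\varepsilon])}{2\varepsilon}\Big)U(dt,dx)\to0.$$

**Theorem 5.3.** *Let $d=1$. There is a stochastic Hele-Shaw flow $(X,U)$ started from $X_0$. It is unique in law, and $X^N$ converges to $X$.*

### 5.3 First estimates

Fix $T>0$ and $A>\sup_NX_0^N(1)$. Since $\mathbb E\xi^2<\infty$, we can choose $k_N\to\infty$ with $k_N=o(N)$ and $N^2\,\mathbb P(\xi>k_N)\to0$.

The **stopped process** is stopped at time $NT$, or earlier if a reproduction has more than $k_N$ children or brings the population above $AN$. In that case we stop just after this reproduction, before any child moves. Its number $\nu$ of reproductions satisfies $\mathbb E\nu\le ATN^2$. An early stop has probability at most $X_0^N(1)/A+o(1)$. As $A$ is arbitrary, it suffices to prove tightness and estimates in probability for the stopped process. Constants may now depend on $A$, $T$ and the test functions, but not on $r$, and $N$ is large.

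For $\ell\ge1$, let $g_\ell$ be the summable solution of $(\ell^{-2}-\Delta)g_\ell=\delta_0$. It is the Green function of a walk killed at an independent geometric time, up to a bounded factor, so $0\le g_\ell\le g_\ell(0)\le Ch_2(\ell)$.

**Lemma 5.4.** *For the stopped process, $\mathbb E|u|\le CNL^2=C\gamma N^2/r$. Moreover, for all $\ell\ge1$,*
$$\mathbb E\sum_{\text{steps}}\big(r-\ell^{-2}g_\ell*\zeta(x)\big)\le Ch_2(\ell)N^2,\tag{5.2}$$
*where $x$ is the origin of the step and $\zeta$ is the current configuration.*

*Proof.* Use the kernel $g_\ell(x-x')$. By (2.3), a reproduction has drift $\sigma^2g_\ell(0)$, and a step has drift at most $-2(r-\ell^{-2}g_\ell*\zeta(x))$. The energy is nonnegative and starts below $CN^2g_\ell(0)$. This gives (5.2) for any fixed number of moves.

Take $\ell=\lambda L$ with $\lambda\ge1$. Then $h_2(\ell)\le C\lambda\gamma$, so $\ell^{-2}g_\ell*\zeta\le Cr/\lambda$. For a large fixed $\lambda$, each term of (5.2) is at least $r/2$, and the bound on $\mathbb E|u|$ follows. Dominated convergence then gives (5.2) in full. ∎

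Let $U^N$ be the measure with an atom of mass $1/(NL^2)$ at $(t,x/L)$ for each step made from $x$ at time $Nt$. Let $U_t^N=U^N([0,t]\times\cdot)$, and
$$M_t^N(\varphi)=\frac1N\sum_{\text{reproductions up to }Nt}(\xi-1)\varphi(z/L).$$
For smooth $\varphi$ with bounded derivatives, uniformly on $[0,T]$ and in probability,
$$X_t^N(\varphi)=X_0^N(\varphi)+M^N_t(\varphi)+\frac1{2d}U_t^N(\nabla^2\varphi)+o(1).\tag{5.3}$$
Indeed, the centred contribution of the steps is a martingale with variance at most $C\,\mathbb E|u|/(NL)^2\le C/N$. The error in Taylor's formula has mean at most $C\,\mathbb E|u|/(NL^3)\le C/L$.

Without any stopping, $M^N(\varphi)$ is a martingale with predictable bracket $\sigma^2\int_0^tX_s^N(\varphi^2)\,ds$. These brackets are C-tight, that is, tight with continuous limits, and they are bounded in $L^2$. Replacing $\xi-1$ by the centred version of $\xi\mathbf 1_{\xi\le k_N}$ changes $M^N(\varphi)$ by $o(1)$ in $L^2$. The resulting martingales have jumps that tend uniformly to $0$. They are therefore C-tight [9, Theorem VI.4.13], and bounded in $L^4$ by Burkholder's inequality. Hence, along any subsequence where $(X^N,U^N,M^N(\varphi))$ converges, the last component tends to a continuous martingale with bracket $\sigma^2\int_0^tX_s(\varphi^2)\,ds$.

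Finally, let $\varphi_k\ge0$ be smooth, equal to $0$ for $|x|\le k$ and to $1$ for $|x|\ge2k$, with second derivatives $O(k^{-2})$. For the stopped process, $X^N_t(\varphi_k)-Ck^{-2}U_t^N(1)$ is a supermartingale, so
$$\mathbb P\Big(\sup_{t\le T}X_t^N(\varphi_k)\ge\varepsilon\Big)\le\big(X_0^N(\varphi_k)+Ck^{-2}\big)/\varepsilon.$$
This is the compact containment condition, and $X^N(1)=X_0^N(1)+M^N(1)$ is C-tight. By Jakubowski's criterion [17, Theorem II.4.1], $X^N$ is C-tight as soon as $X^N(\varphi)$ is C-tight for every $\varphi\in C_c^\infty$.

### 5.4 Dimension two and higher

**Proposition 5.5.** *Under the assumptions of Theorem 5.2, for $\varphi\in C_c^\infty$,*
$$\sup_{t\le T}\Big|U^N_t(\varphi)-\frac{\sigma^2}2\int_0^tX^N_s(\varphi)\,ds\Big|\to0\quad\text{in probability.}$$

*Proof.* Every test function is a difference of two squares of test functions, so we may take $\varphi=\psi^2$ with $\psi\in C_c^\infty$. Write $\psi_x=\psi(x/L)$. Let $\tilde g=g$ if $d\ge3$, and $\tilde g=\gamma-\mathfrak a$ if $d=2$. In both cases $\Delta\tilde g=-\delta_0$ and $\tilde g(0)=\gamma$. We use the kernel
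$$K(x,x')=\psi_x\psi_{x'}\,\tilde g(x-x'),$$
which satisfies $|K|\le C\gamma$. Call a process **negligible** if its supremum up to time $NT$ is $o(\gamma N^2)$ in probability. All moments below refer to the stopped process.

**1. Potentials.** Let $\eta$ be stable with $|\eta|\le AN$. Splitting the sum at distance $m^{1/d}$ gives, for $0<\alpha<d$,
$$\sum_{x'}\eta(x')(1+|x-x'|)^{-\alpha}\le Crm^{1-\alpha/d}.$$
Write $V_\eta(x)=\psi_xw(x)$ with $w=\tilde g*(\psi\eta)$. Only the points with $|x|\le CL$ matter.

If $d\ge3$, then $|w|\le Crm^{2/d}$. If $d=2$, then for $|x|\le CL$,
$$|\tilde g(x)|\le\frac2\pi\Big|\log\frac{\sqrt m}{1+|x|}\Big|+C\le C\log\gamma+\frac{C\sqrt m}{1+|x|},$$
so $|w|\le CN\log\gamma$. In both cases $w=o(\gamma N)=o(rL^2)$. The increments of $w$ between neighbours are at most $Crm^{1/d}=o(rL)$. Since $\Delta w=-\psi\eta$, the discrete product rule gives, uniformly in $x$ and $\eta$,
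$$V_\eta(x)=o(\gamma N),\qquad V_\eta(x+e)-V_\eta(x)=o(rL),\qquad\Delta V_\eta(x)=-\psi_x^2\eta(x)+o(r).\tag{5.4}$$

**2. The first and third terms.** Sum (5.1) over the reproductions up to time $Nt$. The total is the change in energy, which is negligible by (5.4). The first terms of (5.1) form a martingale with variance $o(\gamma^2N^4)$, which is negligible by Doob's inequality.

The third terms are twice the increments of the $V_{\eta^i}$ along the steps. Their centred part has variance $o(r^2L^2)\,\mathbb E|u|=o(\gamma^2N^3)$. Steps are made from full islands, so their drift is
$$-2r\sum_{\text{steps}}\psi_x^2+o(r)|u|.$$
The last error is negligible by Lemma 5.4.

**3. The second term.** It equals $\xi(\xi-1)\gamma\psi_z^2-D$, where
$$D=2\sum_{l\le\xi}(\xi-l)\big(K(z,z)-K(z,Z_l)\big).$$
We claim that the sum of the $|D|$ is negligible. If $\xi\le2$, then $D=0$ because $Z_1=z$. This settles the case $\rho(\{0,1,2\})=1$. In the remaining cases, $\gamma r\to\infty$.

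Fix $k$. The reproductions with $\xi>k$ contribute at most $C\gamma N^2\,\mathbb E[\xi^2;\xi>k]$ in mean. For the others, note that $|\gamma-\tilde g(x)|\le C\sqrt{|x|}$. Hence, if child $l$ makes $s$ steps,
$$|K(z,z)-K(z,Z_l)|\le C\big(\gamma s/L+\sqrt s\big).$$
There are at most $k\nu$ such children. By the Cauchy–Schwarz inequality, their mean contribution is at most
$$Ck\Big(\frac\gamma L\,\mathbb E|u|+\sqrt{k\,\mathbb E\nu\;\mathbb E|u|}\Big)\le C_k\,\gamma N^2\Big(\frac\gamma{rL}+\frac1{\sqrt{\gamma r}}\Big)=o(\gamma N^2).$$
Letting $k\to\infty$ proves the claim.

Next, $\sum(\xi(\xi-1)-\sigma^2)\gamma\psi_z^2$ is negligible. To see this, split $\xi(\xi-1)$ according to whether $\xi\le k$, and centre both parts. The first gives a martingale with variance $O(k^4\gamma^2N^2)$, and the second has mean total variation at most $C\gamma N^2\,\mathbb E[\xi^2;\xi>k]$. Finally, $\sum\psi_z^2$ differs from its compensator $N^2\int_0^tX^N_s(\psi^2)\,ds$ by a martingale with variance $O(N^2)$.

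**4. Conclusion.** We have shown that
$$\sigma^2\gamma N^2\int_0^tX_s^N(\psi^2)\,ds-2rNL^2\,U_t^N(\psi^2)$$
is negligible. Since $rNL^2=\gamma N^2$, this is the statement. ∎

*Proof of Theorem 5.2.* By (5.3) and Proposition 5.5, each $X^N(\varphi)$ is C-tight, hence so is $X^N$. By Section 5.3, every limit solves the martingale problem of the theorem. This problem has a unique solution in law [17, Section II.5]. ∎

### 5.5 Dimension one

We prove Theorem 5.3 in three steps.

**1. Tightness.** Work with the stopped process. Let $0<\delta\le1$, and let $\tau\le\tau'\le\tau+\delta N$ be stopping times. We may assume that the process is still running at $\tau$, so that $\eta_\tau$ is stable. Put $\ell=L/\sqrt\delta$, $\Theta=\zeta-\eta_\tau$ and $\|\Theta\|^2=\langle\Theta,g_\ell*\Theta\rangle$.

In a reproduction, $\|\Theta\|^2$ has drift $\sigma^2g_\ell(0)\le C\ell$. In a step from $x$, its drift is
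$$2\Delta(g_\ell*\Theta)(x)-2\Delta g_\ell(0)\le2(1-\Theta(x))+2\ell^{-2}g_\ell*\zeta(x)\le CN/\ell,$$
because $\zeta(x)\ge r+1\ge\eta_\tau(x)+1$. By Lemma 5.4, at time $\tau'$,
$$\mathbb E\|\Theta\|^2\le C\ell\delta N^2+CN^2L^2/\ell\le CN^2L\sqrt\delta.$$
For $\varphi\in C_c^\infty$ and $\varphi_L=\varphi(\cdot/L)$, the Cauchy–Schwarz inequality gives
$$\langle\Theta,\varphi_L\rangle^2\le\|\Theta\|^2\,\langle\varphi_L,(\ell^{-2}-\Delta)\varphi_L\rangle\le C\|\Theta\|^2/L.$$
The increment of $X^N(\varphi)$ between the two times thus has second moment at most $C\sqrt\delta$, which gives Aldous's criterion. Unless there is an early stop, the jumps are $O(k_N/N)$. Hence $X^N$ is C-tight. By Lemma 5.4, $U^N$ is tight for the vague topology, and its limits are finite on each $[0,T]\times\mathbb R$.

**2. Limit points.** Let $(X,U)$ be a limit point. An interval $I$ has $X_t^N$-measure at most $|I|+1/L$, which gives (i).

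By (5.3), the process $U^N_\cdot(\varphi'')$ is C-tight. Its limit agrees with $U_t(\varphi'')$ whenever $U(\{t\}\times\mathbb R)=0$, hence for all $t$ by right-continuity. This gives (ii). It also shows that each $U(\{t\}\times\cdot)$ is a finite measure whose second derivative vanishes. Such a measure is zero, so $U_t$ is continuous and $U_0=0$.

For (iii), take $\ell=\varepsilon L$. The function $g_\ell$ is a two-sided geometric sequence, and uniformly in $x$,
$$L\ell^{-2}g_\ell(x)=e_\varepsilon(x/L)+o(1),\qquad e_\varepsilon(x)=\frac{e^{-\sqrt2|x|/\varepsilon}}{\sqrt2\,\varepsilon}.$$
During a stabilisation, $\zeta$ differs from the resulting stable configuration by the positions of at most $k_N=o(N)$ individuals. Dividing (5.2) by $rNL^2=N^2L$, we get for the stopped process
$$\mathbb E\int\big(1-e_\varepsilon*X_t^N(x)\big)U^N(dt,dx)\le C\varepsilon+o(1).$$
The integrand is bounded below by a deterministic $o(1)$. Let $I_\varepsilon$ be the corresponding integral over $[0,T]\times\mathbb R$ for $(X,U)$. Markov's inequality and lower semicontinuity give
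$$\mathbb P(I_\varepsilon>\sqrt\varepsilon)\le C\sqrt\varepsilon+X_0(1)/A.$$
Letting $\varepsilon\to0$ and then $A\to\infty$ shows that $I_\varepsilon\to0$ in probability. Since $(2\varepsilon)^{-1}\mathbf 1_{[-\varepsilon,\varepsilon]}\le Ce_\varepsilon$ and $X_t$ has density at most $1$, (iii) follows.

**3. Uniqueness.** Let $(X,U)$ be any stochastic Hele-Shaw flow, and $F_t(x)=X_t((-\infty,x])$. The martingales in (ii) extend to an orthogonal martingale measure $M$ with intensity $\sigma^2X_s(dx)\,ds$ [17, Section II.5]. With an independent white noise $W'$ on $\mathbb R_+^2$, set
$$W_t(\phi)=\frac1\sigma\int_0^t\!\!\int\phi(F_s(x))\,M(ds,dx)+\int_0^t\!\!\int_{X_s(1)}^\infty\phi(a)\,W'(ds,da).$$
As $X_s$ has no atoms, $F_s$ maps it to Lebesgue measure on $[0,X_s(1)]$. By Lévy's theorem, $W$ is a white noise on $\mathbb R_+^2$.

Let $j_\varepsilon(x)=\varepsilon^{-1}j(x/\varepsilon)$, where $j$ is a smooth even probability density supported in $[-1,1]$. Since $X_t$ and $U_t$ are finite, a cutoff extends (ii) to $\varphi(z)=\int_z^\infty j_\varepsilon(x-x')\,dx'$. This gives, for every $x$ and $\varepsilon$,
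$$j_\varepsilon*F_t(x)=j_\varepsilon*F_0(x)+\frac12j_\varepsilon'*U_t(x)+\sigma\int_0^t\!\!\int_0^\infty\big(j_\varepsilon*\mathbf 1_{F_s\ge a}\big)(x)\,W(ds,da).\tag{5.5}$$
By the Yamada–Watanabe theorem, in the form of [11, Theorem 1.5 and Section 2], pathwise uniqueness implies uniqueness in law. We may thus consider two flows $(X^1,U^1)$ and $(X^2,U^2)$, started from $X_0$, which solve (5.5) with the same $W$ in a common filtration.

Let $\theta$ be the first time at which $\sum_i(X^i_t(1)+U^i_t(1))$ reaches a large level $\Lambda$. Put $D_t=j_\varepsilon*(F_t^1-F_t^2)$. By Jensen's inequality, and because $F^1_t-F^2_t$ is $1$-Lipschitz,
$$\frac d{dt}\langle D(x)\rangle_t\le\sigma^2\,j_\varepsilon*|F^1_t-F^2_t|(x)\le\sigma^2\big(|D_t(x)|+2\varepsilon\big).$$
Take the usual even convex $C^2$ functions $\chi_n$, with $\chi_n(0)=0$, $\chi_n\uparrow|\cdot|$, $|\chi_n'|\le1$, $\chi_n''$ bounded and $|v|\chi_n''(v)\le2/n$. Let $\omega\in C_c^\infty$ with $0\le\omega\le1$. Apply Itô's formula to $\chi_n(D_{t\wedge\theta}(x))$, take expectations, and integrate against $\omega(x)\,dx$. The second-order term is at most $\sigma^2t\|\omega\|_1(1/n+\varepsilon\|\chi_n''\|_\infty)$.

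After an integration by parts in $x$, the pressure term is the mean of
$$-\frac12\int_{[0,t\wedge\theta]\times\mathbb R}j_\varepsilon*\big(\omega'\chi_n'(D_s)+\omega\chi_n''(D_s)\,\partial_xD_s\big)(z)\;(U^1-U^2)(ds,dz).$$
Now $\partial_xD_s=j_\varepsilon*X^1_s-j_\varepsilon*X^2_s$. By (i), we have $-\partial_xD_s\le1-j_\varepsilon*X_s^1$ and $\partial_xD_s\le1-j_\varepsilon*X_s^2$. The pressure term is therefore at most
$$\Lambda\|\omega'\|_\infty+\|\chi_n''\|_\infty\sum_{i=1,2}\mathbb E\int_{[0,t\wedge\theta]\times\mathbb R}\big(1-j_\varepsilon*j_\varepsilon*X^i_s(z)\big)\,U^i(ds,dz).$$
The kernel $j_\varepsilon*j_\varepsilon$ is at most a constant times the uniform density on $[-2\varepsilon,2\varepsilon]$. By (iii) and bounded convergence, the last sum tends to $0$ with $\varepsilon$. Letting $\varepsilon\to0$ and then $n\to\infty$ leaves
$$\mathbb E\int\omega(x)\,|F^1_{t\wedge\theta}(x)-F^2_{t\wedge\theta}(x)|\,dx\le\Lambda\|\omega'\|_\infty.$$
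Let $\omega\uparrow1$ with $\|\omega'\|_\infty\to0$, and then $\Lambda\to\infty$. We obtain $X^1=X^2$, and (5.5) then gives $U^1=U^2$.

The flow is thus unique in law. With steps 1 and 2, this proves Theorem 5.3. ∎
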